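\documentclass[12pt,a4paper,parskip=half,abstract=true,bibliography=totoc]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd-alt}[theorem]{Definition}
\newenvironment{ddd}{\pushQED{\qed}\begin{ddd-alt}}{\popQED\end{ddd-alt}}

\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Nerve}{\mathrm{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\title{Coarse transfers via labelled sets}
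\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke, Engel, Kasprowski and Winges that
equivariant coarse algebraic $K$-homology and equivariant coarse ordinary homology
admit transfers. We present controlled objects as labelled sets over the control
space. A span then acts by a fibre product of sets, and the coherence needed for
$K$-theory reduces to the associativity of fibre products.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group. Equivariant coarse homology theories are functors on the
category $G\BC$ of $G$-bornological coarse spaces \cite{buen,equicoarse}. Morphisms
in this category are proper. This excludes, for example, the projection from a
bounded union of infinitely many copies of a non-empty space $X$ onto $X$, which is
the basic example of a bounded covering. In \cite{transfers}, Bunke, Engel,
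Kasprowski and Winges adjoin a wrong-way morphism for every bounded covering. They
obtain an $\infty$-category of spans together with a functor
\[\iota\colon G\BC\to G\BC_{\tr}\]
(see Section~\ref{sec:cat}).

Let $\bC$ be a cocomplete stable $\infty$-category, and let $E\colon G\BC\to\bC$ be
an equivariant coarse homology theory.

\begin{ddd}
The theory $E$ \emph{admits transfers} if it is equivalent to $E_{\tr}\circ\iota$
for some functor $E_{\tr}\colon G\BC_{\tr}\to\bC$.
\end{ddd}

This property is one of the hypotheses of the injectivity results for assembly maps
in \cite{desc}. The purpose of this paper is to simplify its verification for two
theories from \cite[Sec.~7 and~8]{equicoarse}:
\begin{enumerate}
\item the ordinary theory $H\cX^G$;
\item the algebraic $K$-theory $K\bA\cX^G$, where $\bA$ is any small additive
category on which $G$ acts strictly.
\end{enumerate}

\begin{theorem}[{\cite[Thm.~1.4]{transfers}}]\label{thm:main}
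For every $G$ and every $\bA$, both $H\cX^G$ and $K\bA\cX^G$ admit transfers.
\end{theorem}

We prove the two assertions in Sections~\ref{sec:K} and~\ref{sec:H}.

The difficulty lies in the case of $K$-theory. In \cite{transfers} a controlled
object is a functor on the poset of bounded subsets, and its pull-back along a
bounded covering is a left Kan extension. This extension must be shown to exist, and
it involves choices. The choices lead to two families of $2$-isomorphisms, one for
compositions and one for base change, which are subject to seven conditions
\cite[Sec.~3.1 and~3.2]{transfers}. If one uses families of objects indexed by the
points of $X$ instead, then the pull-back is easy, but the push-forward requires a
choice of direct sums.

Neither operation requires direct sums if an object is a family $(A_s)_{s\in S}$
indexed by a set $S$ which merely \emph{maps} to $X$. A span
$X\leftarrow W\to Y$ then acts in a single step by
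\[(S\to X)\ \longmapsto\ (S\times_XW\to Y)\ ,\]
and the objects $A_s$ are left untouched. No Kan extensions or base change
transformations occur. The one coherence relation that remains is an equality of two
maps of sets, see \eqref{eq:sets}. The price is an elementary comparison of the two
kinds of objects (Lemma~\ref{lem:compare}).

From \cite{transfers} we take the definitions entering the theorem, the plan of
factoring through the $(2,1)$-category of additive categories, and the formula for
the pull-back of chains. We use none of its results on $K$-theory, on chains, or on
constructing functors out of $G\BC_{\tr}$. Our only non-elementary input is
Proposition~\ref{prop:loc}, a general fact about additive categories which is also
used there.

Describing controlled morphisms by matrices is classical \cite{pw,br}, and objects
indexed by a set over the control space appear for instance in the work of Bartels
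and L\"uck \cite{bl}. Our contribution is to use this model to dispose of the
coherence problem. Transfers have also been constructed for controlled retractive
spaces, whose cells are labelled by points of $X$ \cite[Sec.~5.2]{bkw}, for
coefficients in $C^*$-categories \cite[Sec.~9]{coarsek}, and for coefficients in
left-exact $\infty$-categories \cite{bckw}. Transfers along branched coverings, in
the form of natural transformations between coarse homology theories, are studied in
\cite{branched}.

\section{Bornological coarse spaces with transfers}

This section recalls the definitions from \cite[Sec.~2.1 and~2.2]{transfers} and
records the consequences that we need. By a \emph{space} we mean a $G$-bornological
coarse space \cite[Sec.~2]{equicoarse}. In particular, finite subsets are bounded,
the thickening
\[U[B]:=\{x\mid (x,b)\in U\text{ for some }b\text{ in }B\}\]
of a bounded set $B$ by an entourage $U$ is bounded, and every entourage is contained
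in a $G$-invariant one. Morphisms in $G\BC$ are equivariant, controlled and proper
maps. A map is \emph{bornological} if images of bounded sets are bounded.

\subsection{Bounded coverings}

For points $x,x'$ of a space we write $x\sim x'$ if $\{(x,x')\}$ is an entourage.
This is a $G$-invariant equivalence relation, and its classes are the \emph{coarse
components}. The \emph{coarse closure} of a subset is the union of the components
which meet it.

Let $w\colon W\to X$ be an equivariant controlled map between spaces.

\begin{ddd}\label{def:cov}
The map $w$ is a \emph{bounded covering} if it has the following properties:
\begin{enumerate}
\item\label{cov:comp} It maps every coarse component of $W$ isomorphically onto a
coarse component of $X$.
\item\label{cov:ent} The coarse structure of $W$ is generated by the sets
\[U_W:=\{(v',v)\mid v'\sim v\text{ and }(w(v'),w(v))\in U\}\ ,\]
where $U$ runs through the entourages of $X$.
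\item\label{cov:born} It is bornological.
\item\label{cov:fin} Every bounded subset of $W$ can be partitioned into finitely
many pieces with disjoint coarse closures, such that $w$ maps the coarse closure of
each piece isomorphically onto the coarse closure of its image.\qedhere
\end{enumerate}
\end{ddd}

The last two properties will only be used through the following consequence:
\begin{equation}\label{eq:fin}
\text{if $B\subseteq W$ is bounded, then $w(B)$ is bounded and $w_{|B}$ has finite fibres.}
\end{equation}

\subsection{The category \texorpdfstring{$G\BC_{\tr}$}{GBornCoarse with transfers}}
\label{sec:cat}

A \emph{span} from $X$ to $Y$ is a diagram
\[\sigma=(X\xleftarrow{\ w\ }W\xrightarrow{\ f\ }Y)\]
in which $w$ is a bounded covering and $f$ is a bornological morphism of $G\BC$.

\begin{ddd}
An $n$-simplex of the quasi-category $G\BC_{\tr}$ is a commutative diagram of spaces
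$X_{ij}$ for $0\le i\le j\le n$ and equivariant controlled maps $X_{ij}\to X_{i'j'}$
for $i\le i'\le j'\le j$. In each of the squares
\[\xymatrix{X_{ij}\ar[r]\ar@{->>}[d]&X_{i'j}\ar@{->>}[d]\\X_{ij'}\ar[r]&X_{i'j'}}\]
the vertical maps must be bounded coverings, the horizontal maps must be proper and
bornological, and the underlying square of $G$-coarse spaces must be cartesian. A
monotone map $\alpha\colon[m]\to[n]$ sends this simplex to
$(X_{\alpha(i)\alpha(j)})$.
\end{ddd}

We abbreviate $X_i:=X_{ii}$ and denote the span $X_i\leftarrow X_{ij}\to X_j$ by
$\sigma_{ij}$. If $u$ is a point of one of the spaces in the diagram, then $u_{ij}$
denotes its image in $X_{ij}$ whenever this is defined.

A fibre product of $G$-coarse spaces is the fibre product of the underlying sets, and
its entourages are the relations which map to entourages of both factors. For
$i\le j\le k$ we therefore have a bijection
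\begin{equation}\label{eq:bij}
X_{ik}\xrightarrow{\ \cong\ }X_{ij}\times_{X_j}X_{jk}\ ,\quad u\mapsto(u_{ij},u_{jk})\ ,
\end{equation}
and for $u,u'$ in $X_{ik}$ we have
\begin{equation}\label{eq:sim}
u'\sim u\quad\Longleftrightarrow\quad u'_{ij}\sim u_{ij}\ \text{ and }\ u'_{jk}\sim u_{jk}\ .
\end{equation}

The functor $\iota\colon\Nerve(G\BC)\to G\BC_{\tr}$ sends a chain
$X_0\to\dots\to X_n$ to the following simplex. The space $X_{ij}$ is the $G$-coarse
space $X_i$ with the bornology pulled back from $X_j$. The vertical maps are the
identities of the underlying sets, and the horizontal maps come from the chain. Note
that $\sigma_{ii}=\iota(\id_{X_i})$ for every simplex of $G\BC_{\tr}$.

\section{Examples}

In this section we prove Theorem~\ref{thm:main}. For each of the two theories we let
spans act on the category or complex from which it is built, and we then apply
\eqref{eq:bij} and \eqref{eq:sim}.

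\subsection{The nerve of the \texorpdfstring{$(2,1)$}{(2,1)}-category of additive categories}

Let $\Add$ be the category of small additive categories and additive functors. Adding
natural isomorphisms as $2$-morphisms gives a $(2,1)$-category, whose coherent nerve
we denote by $\Nerve_2(\Add)$. We use its description as the Duskin nerve
\cite[Tags 009U and 00KY]{kerodon}. An $n$-simplex consists of additive categories
$\mathbf B_i$, additive functors $F_{ij}\colon\mathbf B_i\to\mathbf B_j$, and natural
isomorphisms $\theta_{ijk}\colon F_{ik}\Rightarrow F_{jk}F_{ij}$ for
$0\le i\le j\le k\le n$. These satisfy
\begin{equation}\label{eq:unit}
F_{ii}=\id\ ,\quad \theta_{iik}=\id\ ,\quad \theta_{ikk}=\id
\end{equation}
and, for $i\le j\le k\le l$,
\begin{equation}\label{eq:cocycle}
(F_{kl}\theta_{ijk})\circ\theta_{ikl}=(\theta_{jkl}F_{ij})\circ\theta_{ijl}\ .
\end{equation}
Simplicial operators act by reindexing. The ordinary nerve $\Nerve(\Add)$ consists of
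the simplices in which all $\theta_{ijk}$ are identities.

\begin{prop}[{\cite[Sec.~2.4]{addcats}}]\label{prop:loc}
The inclusion $\Nerve(\Add)\to\Nerve_2(\Add)$ exhibits its target as the localization
at the equivalences of additive categories.
\end{prop}

The non-connective $K$-theory functor $K\colon\Add\to\Sp$ \cite{pw,schlichting}
inverts equivalences. It is therefore equivalent to the restriction of a functor
\begin{equation}\label{eq:K}
\bK\colon\Nerve_2(\Add)\to\Sp\ .
\end{equation}

\subsection{Coarse algebraic \texorpdfstring{$K$}{K}-homology}\label{sec:K}

By definition $K\bA\cX^G=K\circ\bV_\bA^G$, where $\bV_\bA^G\colon G\BC\to\Add$ is the
following functor \cite[Sec.~8.2]{equicoarse}. An object of $\bV_\bA^G(X)$ is a
functor $P$ from the poset of bounded subsets of $X$ to $\bA$, together with natural
isomorphisms $\rho(g)\colon P\to gP$ for $g$ in $G$. Here
$(gP)(B):=g(P(g^{-1}B))$. One requires:
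\begin{enumerate}
\item\label{V:sum} $P(\emptyset)\cong0$, and $P(B\cup B')$ is the pushout of
$P(B)\leftarrow P(B\cap B')\to P(B')$;
\item\label{V:fin} every bounded set $B$ has a finite subset $B_0$ such that
$P(B_0)\to P(B)$ is an isomorphism;
\item $\rho(gh)=g\rho(h)\circ\rho(g)$.
\end{enumerate}
The group of morphisms from $(P,\rho)$ to $(P',\rho')$ is the colimit, over the
invariant entourages $U$, of the groups of natural transformations
$\phi\colon P(-)\to P'(U[-])$ with $\rho'(g)\circ\phi=g\phi\circ\rho(g)$. A morphism
$f$ of spaces acts by precomposition with $f^{-1}$.

We first replace $\bV_\bA^G$ by an equivalent functor. Let $X$ be a space.

\begin{ddd}\label{def:L}
A \emph{labelled set} $M=(S,\pi,A,\rho)$ over $X$ consists of:
\begin{enumerate}
\item a $G$-set $S$ and an equivariant map $\pi\colon S\to X$ under which bounded
sets have finite preimages;
\item an object $A_s$ of $\bA$ for every $s$ in $S$;
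\item isomorphisms $\rho_s(g)\colon A_s\to gA_{g^{-1}s}$ such that
$\rho_s(gh)=g(\rho_{g^{-1}s}(h))\circ\rho_s(g)$.
\end{enumerate}
A \emph{morphism} $\phi\colon M\to M'$ is a matrix of morphisms
$\phi_{s',s}\colon A_s\to A'_{s'}$ in $\bA$ which is
\begin{enumerate}
\item \emph{controlled}: its support
$\{(\pi'(s'),\pi(s))\mid\phi_{s',s}\neq0\}$ is an entourage;
\item \emph{equivariant}:
$\rho'_{s'}(g)\circ\phi_{s',s}=g(\phi_{g^{-1}s',g^{-1}s})\circ\rho_s(g)$.\qedhere
\end{enumerate}
\end{ddd}

Since thickenings of points are bounded, every column of a morphism has only finitely
many non-zero entries. Matrix multiplication thus defines an additive category
$\bL(X)$, in which direct sums are disjoint unions.\footnote{We take the sets $S$ from
the universe containing the underlying sets of our spaces. As usual, smallness of
categories refers to a larger universe.} A morphism $f\colon X\to Y$ acts by replacing
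$\pi$ with $f\circ\pi$ and leaving all other data, including the matrices, unchanged.
We get a functor
\[\bL\colon G\BC\to\Add\ .\]

\begin{lem}\label{lem:compare}
There is a natural transformation $\Phi\colon\bL\to\bV_\bA^G$ whose components are
equivalences of additive categories.
\end{lem}

\begin{proof}
Fix, once and for all, a direct sum for every finite family of objects of $\bA$. Set
\[(\Phi M)(B):=\bigoplus_{s\in\pi^{-1}(B)}A_s\ ,\]
and define $\rho(g)$ by the entries $\rho_s(g)$. This is an object of $\bV_\bA^G(X)$;
in Condition~\ref{V:fin} one can take $B_0=B\cap\pi(S)$.

The object $(\Phi M)(B)$ is the sum of the objects $(\Phi M)(\{x\})$ for $x$ in $B$.
So a natural transformation $(\Phi M)(-)\to(\Phi M')(U[-])$ is determined by its
values on one-point sets, and these can be prescribed arbitrarily. In other words, it
is the same as a matrix with support in $U$. Under this identification the
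equivariance conditions agree, enlarging $U$ does not change the matrix, and
composition is matrix multiplication. Passing to the colimit over $U$, we see that
$\Phi$ is a fully faithful additive functor. It is strictly natural in $X$: both
$\Phi(f_*M)(B)$ and $(\Phi M)(f^{-1}(B))$ are the chosen sum of the same family, and
on both sides $f_*$ leaves matrices unchanged.

For essential surjectivity, let $(P,\rho)$ be in $\bV_\bA^G(X)$. Define
\[S:=\{x\in X\mid P(\{x\})\not\cong0\}\ ,\quad A_x:=P(\{x\})\ ,\quad
\rho_x(g):=\rho(g)_{\{x\}}\ .\]
The set $S$ is invariant because the $\rho(g)$ are isomorphisms. By
Condition~\ref{V:sum}, the functor $P$ sends finite disjoint unions to direct sums.
For $B_0\subseteq B$ as in Condition~\ref{V:fin} it follows that
$P(B\setminus B_0)\cong0$, and hence that $S\cap B\subseteq B_0$. Thus the data above,
with the inclusion $S\to X$, form a labelled set $M$, and the canonical map
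$\bigoplus_{x\in S\cap B}P(\{x\})\to P(B)$ is an isomorphism. It is natural in $B$,
and it is compatible with the $\rho(g)$ by their naturality. Hence
$\Phi M\cong(P,\rho)$.
\end{proof}

We now let spans act. Let $\sigma=(X\xleftarrow{w}W\xrightarrow{f}Y)$ be a span and
$M=(S,\pi,A,\rho)$ be a labelled set over $X$. The fibre product $S\times_XW$ is the
$G$-set of pairs $(s,v)$ with $\pi(s)=w(v)$. We adopt one convention: if $w$ is the
identity of the underlying sets, then we take $S$ itself as the fibre product and
regard $(s,\pi(s))$ as another name for $s$.

\begin{ddd}
We define $\sigma_*M$ to be the $G$-set $S\times_XW$ with the map
$(s,v)\mapsto f(v)$ to $Y$ and the labels
\[A_{(s,v)}:=A_s\ ,\quad\rho_{(s,v)}:=\rho_s\ .\]
For a morphism $\phi\colon M\to M'$ we set
\[(\sigma_*\phi)_{(s',v'),(s,v)}:=
\begin{cases}\phi_{s',s}&\text{if }v'\sim v\ ,\\0&\text{otherwise}\ .\end{cases}\qedhere\]
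\end{ddd}

A \emph{reindexing} $b\colon M\to M'$ is an equivariant bijection $S\to S'$ over $X$
such that $A'_{b(s)}=A_s$ and $\rho'_{b(s)}=\rho_s$. Its permutation matrix $[b]$ is
an isomorphism in $\bL(X)$, and we have $[b'\circ b]=[b']\circ[b]$.

\begin{lem}\label{lem:span}\mbox{}
\begin{enumerate}
\item\label{span:fun} $\sigma_*$ is an additive functor $\bL(X)\to\bL(Y)$.
\item\label{span:perm} For a reindexing $b$ we have $\sigma_*[b]=[b\times\id_W]$.
\item\label{span:iota} For a morphism $f$ in $G\BC$ we have $\iota(f)_*=\bL(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be bounded in $Y$. Then $B':=f^{-1}(B)$ is bounded. A pair $(s,v)$ over $B$
has $s$ in $\pi^{-1}(w(B'))$ and $v$ in $B'\cap w^{-1}(\pi(s))$. By \eqref{eq:fin}
there are only finitely many such pairs. So $\sigma_*M$ is a labelled set over $Y$.
If $\phi$ has support in $U$, then $\sigma_*\phi$ has support in the entourage
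$(f\times f)(U_W)$. It is equivariant because $\phi$ is equivariant and $\sim$ is
invariant.

Every controlled matrix $\phi$ is block diagonal, with one block for each coarse
component of $X$. By definition, $\sigma_*\phi$ is block diagonal with one block for
each coarse component $D$ of $W$. By Definition~\ref{def:cov}.\ref{cov:comp} the
projection $S\times_XD\to\pi^{-1}(w(D))$ is a bijection, and likewise for $S'$. These
bijections identify the block of $\sigma_*\phi$ at $D$ with the block of $\phi$ at
$w(D)$. Identities, sums and products of matrices are computed blockwise, so
Assertion~\ref{span:fun} follows. The same description of the blocks gives
Assertion~\ref{span:perm} and, together with our convention,
Assertion~\ref{span:iota}.
\end{proof}

\begin{prop}\label{prop:L}
There is a map of simplicial sets $\bL_{\tr}\colon G\BC_{\tr}\to\Nerve_2(\Add)$ with
$\bL_{\tr}\circ\iota=\bL$.
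\end{prop}

\begin{proof}
Given a simplex $(X_{ij})$, we take the categories $\bL(X_i)$ and the functors
$F_{ij}:=(\sigma_{ij})_*$. For $M$ in $\bL(X_i)$ with index set $S$, the bijection
\eqref{eq:bij} yields a reindexing $F_{ik}M\to F_{jk}F_{ij}M$, namely
\begin{equation}\label{eq:theta}
S\times_{X_i}X_{ik}\to(S\times_{X_i}X_{ij})\times_{X_j}X_{jk}\ ,\quad
(s,u)\mapsto((s,u_{ij}),u_{jk})\ .
\end{equation}
We define $\theta_{ijk}$ at $M$ to be its permutation matrix.

The entry of $F_{ik}\phi$ at $(s',u'),(s,u)$ is $\phi_{s',s}$ if $u'\sim u$, and zero
otherwise. The corresponding entry of $F_{jk}F_{ij}\phi$ is $\phi_{s',s}$ if
$u'_{ij}\sim u_{ij}$ and $u'_{jk}\sim u_{jk}$, and zero otherwise. These agree by
\eqref{eq:sim}, so $\theta_{ijk}$ is natural in $M$.

By Lemma~\ref{lem:span}.\ref{span:perm}, both sides of \eqref{eq:cocycle} are the
permutation matrix of the map
\begin{equation}\label{eq:sets}
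(s,u)\mapsto(((s,u_{ij}),u_{jk}),u_{kl})
\end{equation}
defined on $S\times_{X_i}X_{il}$. So \eqref{eq:cocycle} holds.

We have $F_{ii}=\id$ by Lemma~\ref{lem:span}.\ref{span:iota}. By our convention on
fibre products, \eqref{eq:theta} is the identity if $i=j$ or $j=k$. This shows
\eqref{eq:unit}, and we have defined a simplex of $\Nerve_2(\Add)$. Since $F_{ij}$ and
$\theta_{ijk}$ depend only on the parts of the diagram with indices in $\{i,j\}$ and
$\{i,j,k\}$, respectively, the construction commutes with all simplicial operators.

Finally, for a simplex in the image of $\iota$, the functors $F_{ij}$ are those given
by $\bL$, again by Lemma~\ref{lem:span}.\ref{span:iota}, and every map
\eqref{eq:theta} is the identity of $S$. Hence $\bL_{\tr}\circ\iota=\bL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $K\bA\cX^G$]
We set $K\bA\cX^G_{\tr}:=\bK\circ\bL_{\tr}$ with $\bK$ from \eqref{eq:K}.
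Proposition~\ref{prop:L} and Lemma~\ref{lem:compare} give
\[K\bA\cX^G_{\tr}\circ\iota\simeq K\circ\bL\simeq K\circ\bV_\bA^G=K\bA\cX^G\ .\qedhere\]
\end{proof}

\subsection{Coarse ordinary homology}\label{sec:H}

The theory $H\cX^G$ is the composite of a functor $C\cX^G\colon G\BC\to\Ch$ with the
Eilenberg--MacLane functor $\Ch\to\Sp$ \cite[Sec.~7]{equicoarse}. A chain in
$C\cX^G_q(X)$ is an invariant function $c\colon X^{q+1}\to\mathbb Z$ whose support is
\begin{enumerate}
\item \emph{controlled}: there is an entourage $U$ such that any two entries of any
tuple in the support form a pair in $U$;
\item \emph{locally finite}: only finitely many tuples in the support have an entry in
a given bounded set.
\end{enumerate}
Chains are pushed forward along a morphism of spaces by summing over fibres. The
differential is the alternating sum of the push-forwards along the maps which omit one
entry.

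Let $X^{(q)}$ be the set of tuples in $X^{q+1}$ whose entries lie in a single coarse
component. Every $q$-chain is supported on $X^{(q)}$, so we regard it as a function on
this set. Let $w\colon W\to X$ be a bounded covering.

\begin{lem}\label{lem:chain}
Precomposition with $w\colon W^{(q)}\to X^{(q)}$ defines a chain map
$w^*\colon C\cX^G(X)\to C\cX^G(W)$.
\end{lem}

\begin{proof}
If $c$ is controlled by $U$, then $w^*c$ is invariant and controlled by $U_W$. Let $B$
be bounded in $W$, and consider the tuples $\mathbf v$ in the support of $w^*c$ whose
$i$-th entry $v_i$ lies in $B$. By \eqref{eq:fin} there are finitely many
possibilities for $w(\mathbf v)$, and for each of them finitely many for $v_i$. These
data determine $\mathbf v$, since $w$ is injective on coarse components. So the
support of $w^*c$ is locally finite.

The differential is computed separately on each coarse component. On a component $D$
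of $W$ the chain $w^*c$ is the copy of $c_{|w(D)}$ under the bijection $D\to w(D)$.
Hence $w^*$ commutes with the differential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $H\cX^G$]
To a span $\sigma=(X\xleftarrow{w}W\xrightarrow{f}Y)$ we assign the chain map
$\sigma_*:=f_*\circ w^*$. Explicitly,
\[(\sigma_*c)(\mathbf y)=\sum_{\mathbf v\in W^{(q)},\ f(\mathbf v)=\mathbf y}c(w(\mathbf v))\ ,\]
where only finitely many terms are non-zero. This formula shows that
$\iota(f)_*=C\cX^G(f)$ for every morphism $f$. In particular, degenerate edges act as
identities. For a $2$-simplex, \eqref{eq:bij} and \eqref{eq:sim} give a bijection
\[X_{02}^{(q)}\cong X_{01}^{(q)}\times_{X_1^{(q)}}X_{12}^{(q)}\ .\]
It identifies the terms of the sum for $(\sigma_{02})_*c$ with those of the double sum
for $(\sigma_{12})_*(\sigma_{01})_*c$, so these chains agree. We thus have a map of
simplicial sets $G\BC_{\tr}\to\Nerve(\Ch)$ which restricts along $\iota$ to $C\cX^G$.
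Its composite with the Eilenberg--MacLane functor is the required extension of
$H\cX^G$.
\end{proof}

\begin{thebibliography}{BEKW20d}

\bibitem[BCKW19]{bckw}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski, and Ch.~Winges, \emph{Controlled objects in
left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

\bibitem[BE20a]{buen}
U.~Bunke and A.~Engel, \emph{Homotopy theory with bornological coarse spaces}, Lecture
Notes in Math. 2269, Springer, 2020.

\bibitem[BE20b]{coarsek}
U.~Bunke and A.~Engel, \emph{Topological equivariant coarse $K$-homology},
arXiv:2011.13271.

\bibitem[BEKW20a]{equicoarse}
U.~Bunke, A.~Engel, D.~Kasprowski, and Ch.~Winges, \emph{Equivariant coarse homotopy
theory and coarse algebraic $K$-homology}, Contemp. Math. \textbf{749} (2020),
arXiv:1710.04935.

\bibitem[BEKW20b]{addcats}
U.~Bunke, A.~Engel, D.~Kasprowski, and Ch.~Winges, \emph{Homotopy theory with marked
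additive categories}, Theory Appl. Categ. \textbf{35} (2020), arXiv:1811.04007.

\bibitem[BEKW20c]{desc}
U.~Bunke, A.~Engel, D.~Kasprowski, and Ch.~Winges, \emph{Injectivity results for
coarse homology theories}, Proc. Lond. Math. Soc. \textbf{121} (2020),
arXiv:1809.11079.

\bibitem[BEKW20d]{transfers}
U.~Bunke, A.~Engel, D.~Kasprowski, and Ch.~Winges, \emph{Transfers in coarse
homology}, M\"unster J. Math. \textbf{13} (2020), arXiv:1809.08300.

\bibitem[BKW18]{bkw}
U.~Bunke, D.~Kasprowski, and Ch.~Winges, \emph{Split injectivity of $A$-theoretic
assembly maps}, arXiv:1811.11864.

\bibitem[BL23]{bl}
A.~Bartels and W.~L\"uck, \emph{Algebraic $K$-theory of reductive $p$-adic groups},
arXiv:2306.03452.

\bibitem[BR07]{br}
A.~Bartels and H.~Reich, \emph{Coefficients for the Farrell--Jones conjecture}, Adv.
Math. \textbf{209} (2007), 337--362.

\bibitem[Bun25]{branched}
U.~Bunke, \emph{Branched coarse coverings and transfer maps}, arXiv:2502.01497.

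\bibitem[Lur]{kerodon}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[PW85]{pw}
E.~K.~Pedersen and C.~A.~Weibel, \emph{A nonconnective delooping of algebraic
$K$-theory}, Lecture Notes in Math. 1126, Springer, 1985, pp.~166--181.

\bibitem[Sch04]{schlichting}
M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology
\textbf{43} (2004), 1089--1103.

\end{thebibliography}
\end{document}
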